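\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tces}{t_{\rm Ces}}
\newcommand{\tstop}{t_{\rm stop}}
\newcommand{\tmeta}{t_{\rm meta}}
\newcommand{\thit}{t_{\rm hit}}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\tave}{t_{\rm ave}}
\begin{document}
\title[Mixing Times]{The mixing time of a symmetric\\ completely positive map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a normal unital completely positive map of a von Neumann algebra that satisfies detailed balance. Its asymptotic lift is an automorphism $\alpha$, of period at most two, of the range of a conditional expectation $Q$. We show that the time needed for $L^n$ to approach $\alpha^nQ$ in norm is, up to universal factors, the best constant $K$ in the inequality $\|x-Qx\|\leq K\|x-L^2x\|$, $x=x^*$. In particular,
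$$
\|L^n-\alpha^nQ\|\leq 8e^{-n/(1500K)},\qquad n=1,2,\dots.
$$
The constants do not depend on the algebra, on its dimension, or on the invariant state.

It follows that metastable states are the only obstruction to fast mixing, and that time averaging and stopping rules gain at most a constant factor. In the ergodic case, mixing is also governed by the hitting times of large projections and by the sensitivity of the invariant state. These are noncommutative forms of theorems of Aldous, Oliveira, Peres and Sousi. We prove the corresponding estimate for one-parameter semigroups and apply it to Fourier multipliers.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

By a UCP map we mean a normal unital completely positive map $L$ of a von Neumann algebra $M$ into itself. For $\rho\in M_*$ we abbreviate $\rho\circ L$ to $\rho L$.

The powers of a stochastic matrix approach a periodic orbit, and they do so geometrically. Arveson \cite{arv} generalized the first half of this statement to all UCP maps, by attaching to $L$ an automorphism $\alpha$, its asymptotic lift, that carries the long-term behavior of $L$. When $M$ is finite-dimensional the second half survives as well: there are an idempotent $Q$ and constants $c>0$, $r<1$ with
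\begin{equation}\label{inEq1}
\|L^n-\alpha^nQ\|\leq cr^n,\qquad n=1,2,\dots
\end{equation}
(see \cite{arv}, \S 9.2). In infinite dimensions even much weaker estimates can fail (\cite{arv}, \S9.4). This leaves two questions. When does (\ref{inEq1}) hold? And how large must $n$ be before the left side is small?

The second question asks for the {\em mixing time} of $L$, the quantity that governs the cost of preparing a state by dissipative dynamics. The spectrum does not determine it. The standard noncommutative upper bounds come from spectral gaps \cite{tkrwv}, \cite{srw} and logarithmic Sobolev inequalities \cite{kt}. They contain factors that depend on the dimension or on the least eigenvalue of the invariant density, and they are not matched by lower bounds in general.

For classical chains satisfying detailed balance there is a two-sided answer. Aldous \cite{ald} proved that their mixing time is comparable, with universal constants, to the best time achievable by stopping rules and to certain mean hitting times. Aldous, Lov\'asz and Winkler \cite{alw} developed the theory of stopping rules for general chains. Peres and Sousi \cite{ps} and Oliveira \cite{oli} showed that it suffices to consider hitting times of large sets, and sets of measure $1/2$ were treated in \cite{gkop}. These arguments use sample paths and the strong Markov property, neither of which is available for a UCP map.

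In this paper we answer both questions for UCP maps satisfying detailed balance, on arbitrary von Neumann algebras and with no assumption of ergodicity. Detailed balance is taken in the KMS sense \cite{gl}, \cite{cip}, which covers the quantum Gibbs samplers of \cite{ckg}. We call such maps {\em symmetric}, since ``reversible'' has another meaning in \cite{arv}. The principal results are Theorems \ref{taThm1}, \ref{frThm1}, \ref{hiThm1} and \ref{sgThm1}. They say that mixing in norm is equivalent to a Poincar\'e inequality in the operator norm, just as relaxation in $L^2$ is equivalent to the usual Poincar\'e inequality.

One consequence concerns metastability. A state that is nearly stationary but far from equilibrium obviously prevents fast mixing. Such states have recently been studied in their own right, and time averaging is known to produce nearly stationary states \cite{bcv}. We obtain the converse: a symmetric map that mixes slowly {\em must} have a metastable state whose lifetime is comparable to the mixing time.

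The overall plan, in which stopping rules are combined with the spectral theorem, is that of Aldous. Controlling the powers of a self-adjoint contraction through their successive differences is an idea of Stein \cite{stein}. The new ingredient is Lemma \ref{taLem1}, which replaces the random stopping time by a partition of unity in the commutant; the change of state that occurs there is in the spirit of Uhlmann's theorem \cite{uhl}. Proposition \ref{syProp1} then removes the need for ergodicity, and the proof of Theorem \ref{hiThm1} deals with the disturbance caused by measurement.

We do not determine the mixing time of maps that are not symmetric, and Section \ref{S:ex} shows that our description of it is false for them. No attempt has been made to optimize the numerical constants.

\section{Symmetric UCP maps}\label{S:sy}

We write $M_{\sa}$ for the self-adjoint part of $M$. If $\Phi:M\to M$ is normal and preserves adjoints, put
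$$
\|\Phi\|_{\sa}=\sup\{\|\Phi x\|: x\in M_{\sa},\ \|x\|\leq1\}=\sup_\mu\|\mu\Phi\|,
$$
where $\mu$ runs over the normal states. This norm is submultiplicative, and $\|\Phi\|_{\sa}\leq\|\Phi\|\leq2\|\Phi\|_{\sa}$.

Let $L$ be a UCP map with a faithful normal invariant state $\sigma$, and let
$$
C_T=\frac1T(\id+L+\cdots+L^{T-1}),\qquad T=1,2,\dots.
$$
We use the mean ergodic theorem in the following form \cite{kn}. The fixed points of $L$ form a von Neumann subalgebra $F$. There is a normal $\sigma$-preserving conditional expectation $E$ onto $F$ with $LE=EL=E$, and
\begin{equation}\label{syEq1}
\lim_{T\to\infty}\|\rho C_T-\rho E\|=0,\qquad\rho\in M_*.
\end{equation}
Since $F$ is an algebra of fixed points, it lies in the multiplicative domain of $L$, so $L(axb)=aL(x)b$ for $a,b\in F$. This algebra is the Poisson boundary of $L$.

Represent $M$ in standard form, with conjugation $J$ and self-dual cone $\mathcal P$, and write $\xi y=Jy^*J\xi$ for the right action of $y\in M$. We need the following facts \cite{ara}, \cite{haa}. Vectors in $\mathcal P$ are fixed by $J$, and $a\mathcal Pa^*\subseteq\mathcal P$ for $a\in M$. Every positive $\omega\in M_*$ is the vector functional of a unique $\xi_\omega\in\mathcal P$, and
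\begin{equation}\label{syEq2}
\|\xi_\rho-\xi_\omega\|^2\leq\|\rho-\omega\|.
\end{equation}
For a normal state $\omega$ define a bilinear form on $M$ by
$$
B_\omega(x,y)=\langle x\xi_\omega y,\xi_\omega\rangle.
$$
If $M$ is a matrix algebra and $\omega$ has density $D$, this is $\tr(D^{1/2}xD^{1/2}y)$.

On $M_{\sa}$ the form is real, because $x$ and $JyJ$ commute. It is symmetric, because $J(x\xi_\omega y)=y\xi_\omega x$. It is positive semidefinite, because $x\xi_\omega x\in\mathcal P$. Writing $\|x\|_\omega=B_\omega(x,x)^{1/2}$, we have
\begin{equation}\label{syEq3}
\|x\|_\omega\leq\|x\|,\qquad B_\omega(x,\one)=\omega(x),\qquad x\in M_{\sa}.
\end{equation}
Let $\mathcal H_\omega$ be the real Hilbert space obtained from $(M_{\sa},B_\omega)$ by separation and completion.

\begin{defn}\label{syDef1}
A UCP map $L$ is {\em symmetric} if there is a faithful normal state $\sigma$ such that
$$
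B_\sigma(Lx,y)=B_\sigma(x,Ly),\qquad x,y\in M.
$$
A symmetric map is {\em semidefinite} if also $B_\sigma(Lx,x)\geq0$ for all $x\in M_{\sa}$.
\end{defn}

Taking $y=\one$ shows that $\sigma L=\sigma$. The square of a symmetric map is semidefinite. If $L$ is symmetric then so is $\id_k\otimes L$ on $M_k(\mathbb C)\otimes M$, relative to the product of the tracial state with $\sigma$.

A map may have many invariant states, and these need not be faithful or comparable with $\sigma$. The first step is to transfer symmetry to all of them.

\begin{prop}\label{syProp1}
Let $L$ be symmetric and let $\omega$ be a normal state with $\omega L=\omega$. Then $L$ induces a self-adjoint contraction of $\mathcal H_\omega$, which is a positive operator if $L$ is semidefinite.
\end{prop}

\begin{proof}
Put $\Omega=\xi_\sigma$, and let $e$ be the projection onto the closure of $F\Omega$. Then $exe=E(x)e$ for $x\in M$. Since $F$ is the range of a $\sigma$-preserving normal conditional expectation, Takesaki's theorem \cite{tak} shows that $J$ restricts to the modular conjugation of $(F,\Omega)$ on the range of $e$. The self-dual cone of $F$ is therefore the closure of $\{a\Omega a^*:a\in F\}$, a subset of $\mathcal P$.

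Let $\xi$ be the vector in that cone which represents the restriction of $\omega$ to $F$. By (\ref{syEq1}) we have $\omega=\omega E$, so that
$$
\langle x\xi,\xi\rangle=\langle E(x)\xi,\xi\rangle=\omega(x),\qquad x\in M.
$$
Hence $\xi=\xi_\omega$. Choose $a_k\in F$ with $a_k\Omega a_k^*\to\xi_\omega$. Then
$$
B_\omega(x,y)=\lim_k\langle xa_k\Omega a_k^*y,\,a_k\Omega a_k^*\rangle
=\lim_kB_\sigma(a_k^*xa_k,\,a_k^*ya_k).
$$
Since $L(a_k^*xa_k)=a_k^*L(x)a_k$, both symmetry and semidefiniteness pass from $B_\sigma$ to $B_\omega$.

To see that $L$ is a contraction, fix $x\in M_{\sa}$ and put $b_j=\|L^jx\|_\omega^2$. For $j\geq1$,
$$
b_j=B_\omega(L^{j-1}x,L^{j+1}x)\leq\sqrt{b_{j-1}b_{j+1}}.
$$
If $b_1>b_0$, these inequalities force $b_0>0$ and $b_j\geq b_0(b_1/b_0)^j$. That contradicts $b_j\leq\|x\|^2$.
\end{proof}

\section{A Tauberian Theorem}\label{S:ta}

In this section we show that whenever equilibrium can be reached by stopping a symmetric dynamics at a well-chosen moment, it is reached a little later without any stopping.

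\begin{defn}\label{taDef1}
Let $L$ be a UCP map and $\mu$ a normal state. A {\em stopping rule} for $\mu$, of horizon $T$, is a sequence $\rho_0,\dots,\rho_T$ of positive normal functionals such that the functionals
$$
\nu_0=\mu-\rho_0,\qquad \nu_u=\nu_{u-1}L-\rho_u\quad(1\leq u\leq T)
$$
are positive and $\nu_T=0$. The state $\rho=\rho_0+\cdots+\rho_T$ is called its {\em outcome}.
\end{defn}

The recursion gives two identities:
\begin{equation}\label{taEq1}
\mu L^T=\sum_{u=0}^T\rho_uL^{T-u},\qquad\qquad \mu-\rho=\sum_{u=0}^{T-1}\nu_u(\id-L).
\end{equation}

\begin{rem}[Sources of stopping rules]\label{taRem1}
Suppose $L=\sum_iL_i$ is a sum of completely positive maps, and that an observer learns the index $i$ at each step. Any decision to stop that is based on the record so far defines a stopping rule: $\rho_u$ is the sum of the functionals $\mu L_{i_1}\cdots L_{i_u}$ over the records on which the observer stops at time $u$. One can also stop at an independent random time. In particular, the {\em averaging rule} $\rho_u=\mu L^u/T$, $0\leq u<T$, has horizon $T-1$ and outcome $\mu C_T$.
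\end{rem}

The following estimate takes the place of the strong Markov property. It is essential that the first error term does not grow with $T$.

\begin{lem}\label{taLem1}
Let $\rho_0,\dots,\rho_T$ be positive normal functionals whose sum $\rho$ is a state, let $\omega$ be a normal state, and let $x_0,\dots,x_T$ be self-adjoint contractions in $M$. Then
$$
\Big|\sum_{u=0}^T\rho_u(x_u)-\omega(x_0)\Big|\leq 2\|\rho-\omega\|^{1/2}+\sum_{u=1}^T\|x_u-x_{u-1}\|_\omega.
$$
\end{lem}

\begin{proof}
Let $e'\in M'$ be the projection onto the closure of $M\xi_\rho$. Since $0\leq\rho_u\leq\rho$, there is a unique positive $m_u'\in e'M'e'$ with
$$
\rho_u(x)=\langle xm'_u\xi_\rho,\xi_\rho\rangle,\qquad x\in M,
$$
and uniqueness gives $\sum_um_u'=e'$. Adding $\one-e'$ to $m_0'$ does not affect this formula, so we may assume that $\sum_um_u'=\one$.

Consider the self-adjoint operator $Y=\sum_ux_um_u'$. As $x_u$ commutes with $m_u'$, we have $-m_u'\leq x_um_u'\leq m_u'$, and hence $\|Y\|\leq1$. By (\ref{syEq2}),
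\begin{equation}\label{taEq2}
|\langle Y\xi_\rho,\xi_\rho\rangle-\langle Y\xi_\omega,\xi_\omega\rangle|\leq2\|\xi_\rho-\xi_\omega\|\leq2\|\rho-\omega\|^{1/2}.
\end{equation}
The first inner product is $\sum_u\rho_u(x_u)$.

To evaluate the second, put $m_u=Jm_u'J\in M$ and $r_u=m_u+\cdots+m_T$. Then $0\leq r_u\leq\one$ and $r_0=\one$. Summation by parts gives
$$
\langle Y\xi_\omega,\xi_\omega\rangle=\sum_{u=0}^TB_\omega(x_u,m_u)
=B_\omega(x_0,\one)+\sum_{u=1}^TB_\omega(x_u-x_{u-1},r_u).
$$
By (\ref{syEq3}) the first term on the right is $\omega(x_0)$, and $\|r_u\|_\omega\leq1$. The Schwarz inequality and (\ref{taEq2}) complete the proof.
\end{proof}

\begin{thm}\label{taThm1}
Let $L$ be symmetric and let $\omega$ be a normal invariant state. Suppose that the normal state $\mu$ has a stopping rule of horizon $T$ whose outcome $\rho$ satisfies $\|\rho-\omega\|\leq\epsilon$. Then the following hold for $n\geq T$.
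\begin{enumerate}
\item[(i)] $\displaystyle\big\|\tfrac12(\mu L^n+\mu L^{n+1})-\omega\big\|\leq2\sqrt\epsilon+\frac T{n-T+2}$.
\item[(ii)] If $L$ is semidefinite, then $\displaystyle\|\mu L^n-\omega\|\leq2\sqrt\epsilon+\frac T{n-T+1}$.
\item[(iii)] If $L$ is semidefinite and its spectrum on $\mathcal H_\omega$ is contained in $[0,1-\gamma]\cup\{1\}$, where $0<\gamma\leq1$, then
$$
\|\mu L^n-\omega\|\leq2\sqrt\epsilon+(1-\gamma)^{n-T},\qquad n\geq T+1/\gamma.
$$
\end{enumerate}
\end{thm}

\begin{proof}
Fix a self-adjoint contraction $g\in M$. For (i), put
$$
x_u=\tfrac12(L^{n-u}+L^{n-u+1})g,\qquad0\leq u\leq T.
$$
Then $\omega(x_0)=\omega(g)$, and the first identity of (\ref{taEq1}) gives
$$
\tfrac12(\mu L^n+\mu L^{n+1})(g)=\sum_u\rho_u(x_u).
$$
For $1\leq u\leq T$ and $s=n-u$ we have $x_u-x_{u-1}=\frac12L^s(\id-L^2)g$. Note that
\begin{equation}\label{taEq3}
t^a(1-t)\leq\int_t^1v^a\,dv\leq\frac1{a+1},\qquad 0\leq t\leq1,\quad a\geq0.
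\end{equation}
Proposition \ref{syProp1} allows us to use the spectral theorem on $\mathcal H_\omega$. Taking $t=\lambda^2$ and $a=s/2$ in (\ref{taEq3}), we find that $\|x_u-x_{u-1}\|_\omega\leq1/(s+2)$. There are $T$ such terms, each with $s\geq n-T$. Now (i) follows from Lemma \ref{taLem1}, since the norm of a self-adjoint functional is its norm on $M_{\sa}$.

For (ii) and (iii) put $x_u=L^{n-u}g$, so that $x_u-x_{u-1}=L^s(\id-L)g$. The spectrum of $L$ on $\mathcal H_\omega$ now lies in $[0,1]$. Thus (\ref{taEq3}) gives $\|x_u-x_{u-1}\|_\omega\leq1/(s+1)$, and (ii) follows in the same way.

In (iii) we have $s\geq1/\gamma$, so the function $\lambda^s(1-\lambda)$ increases on $[0,1-\gamma]$. Therefore $\|x_u-x_{u-1}\|_\omega\leq\gamma(1-\gamma)^s$, and the sum of these bounds over $s\geq n-T$ is $(1-\gamma)^{n-T}$.
\end{proof}

Assertions (i) and (ii) concern a single initial state and require no spectral gap. Assertion (iii) says that when the relaxation time $1/\gamma$ is small compared with $T$, accurate stopping rules gain nothing even to first order. The corresponding classical phenomenon is studied in \cite{bhp}.

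\section{The Poincar\'e Constant of a UCP map}\label{S:pc}

Symmetry plays no part in this section. Let $L\neq\id$ be a UCP map with a faithful normal invariant state, and let $E$ be the expectation onto its fixed algebra.

\begin{defn}\label{pcDef1}
The {\em Poincar\'e constant} $K(L)$ is the least $K\in[0,\infty]$ such that
$$
\|x-Ex\|\leq K\|x-Lx\|,\qquad x\in M_{\sa}.
$$
\end{defn}

Since $x-Lx=(\id-L)(x-Ex)$ and $E\neq\id$, we have $K(L)\geq1/2$. We compare $K(L)$ with three time scales, each of which may be infinite.
\begin{enumerate}
\item[(a)] The {\em Ces\`aro time} $\tces$ is the least $T\geq1$ with $\|C_T-E\|_{\sa}\leq1/2$.
\item[(b)] The {\em stopping time} $\tstop$ is the least $T\geq1$ such that every normal state $\mu$ has a stopping rule of horizon $T$ whose outcome is within $1/2$ of $\mu E$.
\item[(c)] The {\em metastability time} $\tmeta$ is the supremum of $\|\rho-\rho L\|^{-1}$ over the normal states $\rho$ with $\|\rho-\rho E\|\geq1/2$.
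\end{enumerate}
To explain (c), note that $\|\rho L^n-\rho\|\leq n\|\rho-\rho L\|$, so $\rho$ barely moves during a small fraction of the time $\|\rho-\rho L\|^{-1}$. The next result is a quantitative version of the uniform ergodic theorem \cite{lin}; compare \cite{alw} for the commutative case.

\begin{prop}\label{pcProp1}
With $K=K(L)$ we have
\begin{equation}\label{pcEq1}
\|C_T-E\|_{\sa}\leq 2K/T,\qquad T=1,2,\dots,
\end{equation}
and
$$
K\leq2\tstop\leq2\tces\leq12K,\qquad K/8\leq\tmeta\leq16K.
$$
\end{prop}

\begin{proof}
We have $EC_T=E$ and $(\id-L)C_T=(\id-L^T)/T$. Applying the definition of $K$ to $C_Tx$ gives (\ref{pcEq1}). Hence $\tces\leq\lceil4K\rceil\leq6K$, and the averaging rule gives $\tstop\leq\tces$.

Suppose that $T=\tstop$ is finite, and let $x\in M_{\sa}$ satisfy $Ex=0$. For a normal state $\mu$, choose a stopping rule as in (b), with outcome $\rho$. Then $|\rho(x)|=|(\rho-\mu E)(x)|\leq\|x\|/2$. Each $\nu_u$ has norm at most $1$, so the second identity of (\ref{taEq1}) gives
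$$
|\mu(x)|\leq\|x\|/2+T\|x-Lx\|.
$$
Taking the supremum over $\mu$, we obtain $K\leq2T$.

If $K$ is finite, then for any normal state $\rho$,
$$
\|\rho-\rho E\|\leq\|\rho-\rho C_T\|+\|\rho C_T-\rho E\|\leq\frac{T-1}2\|\rho-\rho L\|+\frac{2K}T.
$$
The choice $T=\lceil8K\rceil$ yields $\tmeta\leq2(T-1)\leq16K$.

Finally, $\tces\geq2$ because $\id-E$ is a nonzero idempotent. If $1\leq T<\tces$, there is a normal state $\mu$ such that $\rho=\mu C_T$ satisfies $\|\rho-\rho E\|>1/2$. Since $\|\rho-\rho L\|\leq2/T$, we have $\tmeta\geq T/2$. It follows that $\tces\leq4\tmeta$, and so $K\leq8\tmeta$.
\end{proof}

\section{The Frobenius Estimate}\label{S:fr}

Throughout this section $L$ is symmetric. Let $N=\{x\in M:L^2x=x\}$, and let $Q$ be the conditional expectation onto $N$ given by the mean ergodic theorem for $L^2$. Then $L$ commutes with $Q$. The restriction $\alpha$ of $L$ to $N$ is a UCP map whose square is the identity, hence a $*$-automorphism. We have
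\begin{equation}\label{frEq1}
L^n-\alpha^nQ=L^n(\id-Q).
\end{equation}

\begin{prop}\label{frProp1}
The asymptotic lift of $L$ is $(N,\alpha,\iota)$, where $\iota$ is the inclusion of $N$ in $M$.
\end{prop}

\begin{proof}
Let $\mu$ be a normal state. Apply Theorem \ref{taThm1} (ii) to the semidefinite map $L^2$, the invariant state $\mu Q$, and the averaging rule. Letting first $n$ and then $T$ tend to infinity and using (\ref{syEq1}), we get $\|\mu L^{2n}-\mu Q\|\to0$. Thus for every $\rho\in M_*$, the decreasing sequence $\|\rho L^n\|$ has limit $\|\rho Q\|=\|\rho\circ\iota\|$. The same applies to each $\id_k\otimes L$. Since $\iota$ is injective and equivariant, the conditions of (\cite{arv}, Definition 3.1) are met.
\end{proof}

Define the {\em mixing time} of $L$ by
$$
\tmix(L)=\min\{n\geq1:\|L^n-\alpha^nQ\|_{\sa}\leq1/2\},
$$
with $\min\emptyset=\infty$. We can now prove the main result.

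\begin{thm}\label{frThm1}
Let $L$ be a symmetric UCP map of a von Neumann algebra, with $L^2\neq\id$, and let $K=K(L^2)$. Then
$$
K/2\leq\tmix(L)\leq1036\,K,
$$
and
\begin{equation}\label{frEq2}
\|L^n-\alpha^nQ\|\leq8e^{-n/(1500K)},\qquad n=1,2,\dots.
\end{equation}
Consequently $\tmix(L)$ is comparable, with universal constants, to each of the Ces\`aro, stopping and metastability times of $L^2$.
\end{thm}

\begin{proof}
Suppose that $K$ is finite, and put $T=\lceil72K\rceil\leq74K$. Let $\mu$ be a normal state. By (\ref{pcEq1}), the averaging rule for $L^2$, of horizon $T-1$, has its outcome within $1/36$ of the $L^2$-invariant state $\mu Q$. Theorem \ref{taThm1} (ii), applied to $L^2$ with $n=7T$, gives
$$
\|\mu L^{14T}-\mu Q\|\leq\frac13+\frac{T-1}{6T+2}\leq\frac12.
$$
Therefore $\tmix(L)\leq14T\leq1036K$.

Conversely, suppose that $m=\tmix(L)$ is finite. By (\ref{frEq1}) the numbers $\|L^n-\alpha^nQ\|_{\sa}$ decrease with $n$, so $\|L^{2m}-Q\|_{\sa}\leq1/2$. Stopping at the fixed time $m$ shows that the stopping time of $L^2$ is at most $m$. Proposition \ref{pcProp1} gives $K\leq2m$.

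For $jm\leq n<(j+1)m$ with $j\geq1$ we can write
$$
L^n(\id-Q)=L^{n-jm}\big(L^m(\id-Q)\big)^j,
$$
so that $\|L^n(\id-Q)\|_{\sa}\leq2^{-j}$. For $n<m$ this norm is at most $2$. In all cases it is at most $4\cdot2^{-n/m}$. Since $\|\cdot\|\leq2\|\cdot\|_{\sa}$ and $1036<1500\log2$, we obtain (\ref{frEq2}). The last assertion follows from Proposition \ref{pcProp1}.
\end{proof}

This also settles the qualitative question raised in the introduction.

\begin{cor}\label{frCor1}
For a symmetric UCP map $L$, the following are equivalent.
\begin{enumerate}
\item[(i)] The estimate (\ref{inEq1}) holds for some $c>0$ and $r<1$.
\item[(ii)] The Ces\`aro means of $L^2$ converge in norm.
\item[(iii)] The range of $\id-L^2$ is norm-closed.
\item[(iv)] Every sequence of normal states $\rho_k$ with $\|\rho_k-\rho_kL^2\|\to0$ satisfies $\|\rho_k-\rho_kQ\|\to0$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $L^2\neq\id$, and we show that each assertion is equivalent to $K(L^2)<\infty$. For (i) this is Theorem \ref{frThm1}, and for (ii) it is Proposition \ref{pcProp1}. The restriction of $\id-L^2$ to $\ker Q$ is injective and has the same range as $\id-L^2$. That range is closed if and only if the restriction is bounded below, which disposes of (iii).

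Assertion (iv) implies that the metastability time of $L^2$ is finite. Conversely, if $K=K(L^2)$ is finite, the proof of Proposition \ref{pcProp1} gives $\limsup_k\|\rho_k-\rho_kQ\|\leq2K/T$ for every $T$.
\end{proof}

Instead of passing to $L^2$, one can remove the period by averaging two consecutive steps, as in \cite{ps}. The relevant projection is then the expectation $E$ onto the Poisson boundary. Let $\tave$ be the least $n\geq1$ with $\|\frac12(L^n+L^{n+1})-E\|_{\sa}\leq1/2$.

\begin{prop}\label{frProp2}
If $L\neq\id$ is symmetric, then
$$
K(L)/4\leq\tave\leq518\,K(L).
$$
If $L$ is semidefinite, the same bounds hold for the least $n\geq1$ with $\|L^n-E\|_{\sa}\leq1/2$.
\end{prop}

\begin{proof}
For the upper bounds take $T=\lceil72K(L)\rceil$ and $n=7T$. Apply Theorem \ref{taThm1} (i), respectively (ii), to $\omega=\mu E$ and the averaging rule, using (\ref{pcEq1}) as before. For the lower bounds, note that $\frac12(\mu L^n+\mu L^{n+1})$ and $\mu L^n$ are outcomes of stopping rules of horizon $n+1$. Hence $K(L)\leq2(n+1)\leq4n$.
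\end{proof}

\begin{rem}[The matrix hierarchy]
Because the constants are universal, Theorem \ref{frThm1} applies uniformly to the maps $\id_k\otimes L$. Thus $\sup_k\tmix(\id_k\otimes L)$ is comparable to $\sup_kK(\id_k\otimes L^2)$, and (\ref{frEq2}) holds in the completely bounded norm when $K$ is replaced by the latter supremum.
\end{rem}

\section{Hitting Times and Perturbations}\label{S:hi}

We now assume that $M\neq\mathbb C$, that $L$ has a faithful normal invariant state $\sigma$, and that $L$ is {\em ergodic} in the sense that $F=\mathbb C\one$. Thus $Ex=\sigma(x)\one$. Symmetry is not needed until Corollary \ref{hiCor1}.

Testing whether a quantum system lies in a projection $p$ disturbs the system, so one has to specify when the tests are made. Let $w$ be a probability distribution on $\{1,2,\dots\}$ with finite mean $\bar w$, and suppose that the intervals between tests are independent with distribution $w$. Put
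$$
L_w=\sum_sw_sL^s,\qquad q=\one-p,\qquad\Phi(x)=L_w(qxq).
$$
Starting from $\mu$, the probability that the first $k$ tests fail is $\mu(\Phi^k(\one))$. By Wald's identity, the mean time until a test succeeds is
$$
h(w,\mu,p)=\bar w\sum_{k=0}^\infty\mu(\Phi^k(\one)).
$$

\begin{defn}
Let $h(w)$ be the supremum of $h(w,\mu,p)$ over all normal states $\mu$ and all projections $p$ with $\sigma(p)\geq1/2$. The {\em hitting time} of $L$ is $\thit=\inf_wh(w)$.
\end{defn}

For a classical finite chain nothing is lost by testing at every step. In that case $\thit$ is the largest mean of the first positive time spent in a set of measure at least $1/2$. For noncommutative $M$ the infimum over $w$ cannot be omitted; see Subsection \ref{SS:ze}.

\begin{thm}\label{hiThm1}
For every ergodic $L$ as above, $K(L)/2\leq\thit\leq16K(L)$.
\end{thm}

\begin{proof}
Fix $w$ with $h(w)<\infty$. Let $x\in M_{\sa}$ and put $\eta=\|x-Lx\|$. Let $m$ be a median of the spectral distribution of $x$ in the state $\sigma$, and put $y=x-m\one$. The spectral projection $p$ of $y$ for $(-\infty,0]$ satisfies $\sigma(p)\geq1/2$. Moreover $y\leq qyq$; this is why the measurement does no harm. Since $\|y-L_wy\|\leq\bar w\eta$, we have
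$$
y\leq L_w(y)+\bar w\eta\one\leq\Phi(y)+\bar w\eta\one.
$$
The map $\Phi$ is positive, so iteration gives
$$
y\leq\Phi^k(y)+\bar w\eta\sum_{j<k}\Phi^j(\one),\qquad k=1,2,\dots.
$$
For a normal state $\mu$ we have $|\mu(\Phi^k(y))|\leq\|y\|\,\mu(\Phi^k(\one))$, which tends to zero because $h(w)$ is finite. Hence $\mu(y)\leq h(w)\eta$. The same argument applies to $-y$, so $\|y\|\leq h(w)\eta$. It follows that
$$
\|x-\sigma(x)\one\|=\|y-\sigma(y)\one\|\leq2h(w)\eta,
$$
which proves the first inequality.

For the second, assume that $K=K(L)$ is finite, and let $w$ be uniform on $\{1,\dots,T\}$ with $T=\lceil4K\rceil$. Then $L_w=LC_T$. Applying (\ref{pcEq1}) to $2p-\one$ gives $\|L_wp-\sigma(p)\one\|\leq1/4$. So when $\sigma(p)\geq1/2$ we have $\Phi(\one)=L_wq\leq\frac34\one$, and therefore $\Phi^k(\one)\leq(\frac34)^k\one$. We conclude that $h(w)\leq4\bar w=2T+2\leq16K$.
\end{proof}

The {\em condition number} $\kappa$ of $L$ is the least constant such that
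$$
\|\sigma'-\sigma\|\leq\kappa\|L'-L\|_{\sa}
$$
whenever $\sigma'$ is a normal invariant state of a UCP map $L'$. The upper bound below is, in finite dimensions, essentially that of Szehr and Wolf \cite{sw}.

\begin{prop}\label{hiProp1}
For every ergodic $L$ as above, $K(L)/8\leq\kappa\leq2K(L)$.
\end{prop}

\begin{proof}
Suppose that $K=K(L)$ is finite. By (\ref{pcEq1}), $\id-C_T$ is invertible on $M_{\sa}\cap\ker\sigma$ for large $T$. It is the product of $\id-L$ and a polynomial in $L$, so $\id-L$ is invertible there too. Given a self-adjoint contraction $g$, we can therefore solve $x-Lx=g-\sigma(g)\one$ with $x\in M_{\sa}$ and $\|x\|\leq2K$. Then
$$
\sigma'(g)-\sigma(g)=\sigma'(x-Lx)=\sigma'(L'x-Lx),
$$
and $\kappa\leq2K$ follows.

Now suppose that $\kappa$ is finite. For a normal state $\mu$ and $0<\epsilon\leq1$, the UCP map $L'x=(1-\epsilon)Lx+\epsilon\mu(x)\one$ has the invariant state $\sigma'=\epsilon\sum_{k\geq0}(1-\epsilon)^k\mu L^k$. Hence $\|\sigma'-\sigma\|\leq2\epsilon\kappa$. The case $\epsilon=1$ shows that $\kappa\geq1/2$, since $\sup_\mu\|\mu-\sigma\|=\|\id-E\|_{\sa}\geq1$.

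Take $\epsilon=1/(4\kappa)$. If $x\in M_{\sa}$ and $\sigma(x)=0$, then invariance of $\sigma'$ gives
$$
\mu(x)=\epsilon^{-1}\sigma'(x-Lx)+(\sigma'-\sigma)(Lx).
$$
Thus $|\mu(x)|\leq4\kappa\|x-Lx\|+\|x\|/2$ for all $\mu$, and $K\leq8\kappa$.
\end{proof}

Combining these two results with Propositions \ref{pcProp1} and \ref{frProp2}, we arrive at the following.

\begin{cor}\label{hiCor1}
For ergodic symmetric UCP maps of von Neumann algebras $M\neq\mathbb C$, the quantities
$$
\tave,\quad\tces,\quad\tstop,\quad\tmeta,\quad\thit,\quad\kappa,\quad K(L)
$$
are comparable with universal constants. For semidefinite maps one may add to this list the least $n\geq1$ with $\|L^n-E\|_{\sa}\leq1/2$.
\end{cor}

In particular, fast mixing is not only sufficient for the invariant state of a semidefinite map to be insensitive to perturbations. It is also necessary.

\section{One-parameter Semigroups}\label{S:sg}

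Let $\{P_t:t\geq0\}$ be a weak$^*$-continuous semigroup of UCP maps, not all the identity, that are symmetric relative to one faithful normal state. Its generator $\mathcal D$ may be unbounded. Let $E$ be the conditional expectation onto the fixed algebra of the semigroup \cite{kn}, and in this section write $C_T=T^{-1}\int_0^TP_u\,du$.

Let $K$ be the least constant such that
$$
\|x-Ex\|\leq K\|\mathcal Dx\|
$$
for all self-adjoint $x$ in the domain of $\mathcal D$; note that $K>0$. Put
$$
\tmix=\inf\{t>0:\|P_t-E\|_{\sa}\leq1/2\}.
$$
Finally, let $\tmeta$ be the supremum of $\|\rho\mathcal D\|^{-1}$ over the normal states $\rho$ that lie in the domain of the predual generator and satisfy $\|\rho-\rho E\|\geq1/2$.

\begin{thm}\label{sgThm1}
For every normal state $\mu$ and $t>T>0$,
\begin{equation}\label{sgEq1}
\|\mu P_t-\mu E\|\leq2\|\mu C_T-\mu E\|^{1/2}+\frac T{t-T}.
\end{equation}
Moreover,
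$$
K/2\leq\tmix\leq504K,\qquad K/2\leq\tmeta\leq16K,
$$
and $\|P_t-E\|\leq8e^{-t/(730K)}$ for all $t\geq0$. In particular, $P_t$ converges in norm if and only if $\mathcal D$ has closed range.
\end{thm}

\begin{proof}
Put $\delta=T/k$, where $k$ is a positive integer. The map $P_\delta=P_{\delta/2}^2$ is semidefinite and leaves $\mu E$ invariant. Its averaging rule of horizon $k-1$ has as outcome a Riemann sum for $\mu C_T$. These sums converge in norm as $k\to\infty$, because the predual semigroup is strongly continuous. Apply Theorem \ref{taThm1} (ii) to $P_\delta$ with $n=\lfloor t/\delta\rfloor$. Since
$$
\|\mu P_t-\mu E\|\leq\|\mu P_{n\delta}-\mu E\|\quad\text{and}\quad\frac{k-1}{n-k+2}\leq\frac T{t-T},
$$
we obtain (\ref{sgEq1}) in the limit.

The map $C_T$ takes $M$ into the domain of $\mathcal D$, and $\mathcal DC_T=(P_T-\id)/T$. Hence $\|C_T-E\|_{\sa}\leq2K/T$. If $K$ is finite, (\ref{sgEq1}) with $T=72K$ and $t=7T$ gives $\|P_{504K}-E\|_{\sa}\leq1/2$. The exponential estimate follows as in the proof of Theorem \ref{frThm1}, since $504<730\log2$.

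For self-adjoint $x$ in the domain of $\mathcal D$ with $Ex=0$, we have
$$
\|x\|\leq\|P_tx\|+t\|\mathcal Dx\|,\qquad\|x\|\leq\|C_Tx\|+\tfrac T2\|\mathcal Dx\|.
$$
The first inequality gives $K\leq2\tmix$. The second shows that $\|C_T-E\|_{\sa}>1/2$ whenever $T<K$. For such $T$ there is a state $\rho=\mu C_T$ with $\|\rho-\rho E\|>1/2$ and $\|\rho\mathcal D\|\leq2/T$. Thus $\tmeta\geq K/2$. On the other hand, every normal state $\rho$ in the domain of the predual generator satisfies
$$
\|\rho-\rho E\|\leq\tfrac T2\|\rho\mathcal D\|+2K/T,
$$
and $T=8K$ gives $\tmeta\leq16K$.

Finally, the restriction of $\mathcal D$ to $\ker E$ is closed and injective and has the same range as $\mathcal D$. That range is closed if and only if $K<\infty$.
\end{proof}

\section{Examples and Concluding Remarks}\label{S:ex}

The first example uses the absence of any hypothesis on the algebra or on its fixed points. The other two mark the limits of the preceding results.

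\subsection{Fourier multipliers}\label{SS:fm}
Let $\psi\geq0$ be a nonzero conditionally negative definite function on a discrete group $G$, with $\psi(e)=0$ and $\psi(g^{-1})=\psi(g)$. By Schoenberg's theorem, the formula $P_t\lambda_g=e^{-t\psi(g)}\lambda_g$ defines a semigroup of UCP maps of the group von Neumann algebra. These maps are symmetric relative to the trace. The expectation $E$ retains those $\lambda_g$ for which $\psi(g)=0$.

Let $R$ be the multiplier that sends $\lambda_g$ to $\lambda_g/\psi(g)$ when $\psi(g)>0$ and to $0$ otherwise. We put $\|R\|_{\sa}=\infty$ if $R$ has no bounded normal extension.

\begin{prop}
The semigroup $P_t$ converges in norm if and only if $R$ is bounded, and
$$
\|R\|_{\sa}/4\leq\tmix\leq504\,\|R\|_{\sa}.
$$
\end{prop}

\begin{proof}
If $R$ is bounded, comparison of Fourier coefficients gives $x-Ex=-R\mathcal Dx$ on the domain of $\mathcal D$. Hence $K\leq\|R\|_{\sa}$.

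If $K$ is finite, Theorem \ref{sgThm1} shows that $\int_0^\infty(P_t-E)\,dt$ defines a bounded normal map, which must be $R$. Since $ER=0$ and $\mathcal DR=E-\id$, we get $\|R\|_{\sa}\leq2K$. Now apply Theorem \ref{sgThm1}.
\end{proof}

\subsection{Testing too often}\label{SS:ze}
The proof of Theorem \ref{hiThm1} shows that {\em every} schedule of tests gives an upper bound for $K(L)$. The following example shows that the classical schedule, which tests at each step, can overestimate it by an arbitrarily large factor. Thus the theorem of Peres and Sousi does not carry over literally. The mechanism is the quantum Zeno effect.

On $M_2(\mathbb C)$ let $\sigma$ have density $D$, where
$$
D=\frac1{17}\begin{pmatrix}16&0\\0&1\end{pmatrix},\qquad
A=\begin{pmatrix}3/2&2\\1/2&0\end{pmatrix}.
$$
Then $AD^{1/2}=D^{1/2}A^*$. Let $H$ be the self-adjoint solution of the equation $HD^{-1/2}+D^{-1/2}H=-A^*A$, and put $G=HD^{-1/2}$. We have $GD^{1/2}=D^{1/2}G^*$ and $G+G^*=-A^*A$. By \cite{lindblad},
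$$
\mathcal Dx=A^*xA+G^*x+xG
$$
generates a semigroup of UCP maps. The two intertwining relations show that $\mathcal D$ is symmetric for $B_\sigma(x,y)=\tr(D^{1/2}xD^{1/2}y)$.

If a projection $f$ satisfies $\mathcal Df=0$, then compressing to $\one-f$ gives $fA(\one-f)=0$. The same applies to $\one-f$, so $f$ commutes with $A$. Since $A$ is a non-normal $2\times2$ matrix, $f$ is trivial. The fixed algebra is therefore $\mathbb C\one$, and by Theorem \ref{sgThm1} the semidefinite map $L_\epsilon=e^{\epsilon\mathcal D}$ has mixing time $O(1/\epsilon)$.

The unit vector $v=(1,-1)/\sqrt2$ is an eigenvector of $A$. Let $\mu$ be its vector state and let $p$ be the projection onto $v^\perp$. Then $\sigma(p)=1/2$, and
$$
\mu(\mathcal Dp)=\|pAv\|^2+2\operatorname{Re}\langle Gv,pv\rangle=0.
$$
Hence $\mu(L_\epsilon p)=O(\epsilon^2)$. A failed test returns the system to the state $\mu$. So if $p$ is tested at every step, the mean time until success is $1/\mu(L_\epsilon p)\geq c/\epsilon^2$ for some $c>0$.

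\subsection{The role of symmetry}\label{SS:sy}
Theorem \ref{sgThm1} fails without symmetry, even for commutative $M$. On $L^\infty(\mathbb T)$ consider the diffusion with generator
$$
\mathcal D=\frac d{d\theta}+\epsilon\frac{d^2}{d\theta^2}.
$$
The operator $(1+\epsilon\,d/d\theta)^{-1}$ is convolution with a probability measure. So $\|x'\|\leq\|\mathcal Dx\|$, and $K\leq\pi$ for every $\epsilon>0$. But $P_t$ maps $\cos\theta$ to a function of norm $e^{-\epsilon t}$, so that $\tmix\geq\epsilon^{-1}\log2$. At $\epsilon=0$ the semigroup is a rotation, which is its own asymptotic lift. A small diffusion destroys that lift only after a long time, and $K$ cannot detect the delay.

\begin{rem}[Slow oscillation]
In the ergodic case, symmetry was used only to exclude this kind of rotation, and a weaker hypothesis will do. Let $L$ be any ergodic UCP map with a faithful normal invariant state $\sigma$, and suppose that
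$$
\|L^{s+1}x-L^sx\|_\sigma\leq\frac{b\,\|x\|}{s+1},\qquad x\in M_{\sa},\quad s=0,1,2,\dots.
$$
This is a quantitative Hilbert space analogue of the slow oscillation condition of \cite{arv}. The proof of Theorem \ref{taThm1} (ii), combined with (\ref{pcEq1}), gives
$$
\|L^n-E\|_{\sa}\leq2\sqrt{2K(L)/T}+\frac{bT}{n-T+1},\qquad n\geq T\geq1.
$$
Hence such a map mixes in time $O((1+b)K(L))$, with a universal implied constant.
\end{rem}

\end{document}
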